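\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem*{question*}{Question}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\pair}{\mathcal{O}}
\newcommand{\ball}{\mathcal{B}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\sinc}{sinc}

\begin{document}

\title{Sharp bounds for hyperplane sections of an $S_n$-orbit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
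Pawlowski found the largest number of permutations of a vector with distinct coordinates that can lie on a nontrivial hyperplane. We determine this number asymptotically when the multiplicities of the coefficients of the hyperplane are prescribed, and also for a wide range of vectors with repeated coordinates. When both the coordinates and the coefficients are distinct, we find the exact maximum for large $n$ and show that only arithmetic progressions attain it. In particular, we prove a conjecture of Hunter, Pohoata, and Zhu.
\end{abstract}

\maketitle

\section{Introduction}

For $v,w \in \CC^n$, let $\pair(v,w)$ be the number of $\sigma \in S_n$ with $\sum_i v_i w_{\sigma(i)} = 0$. This counts the permutations of $v$ lying on the hyperplane with coefficient vector $w$. The \emph{type} of a vector is the partition of $n$ listing the multiplicities of its coordinates. For partitions $\lambda,\mu \neq (n)$, let $\pair(\lambda,\mu)$ be the maximum of $\pair(v,w)$ over all $v$ of type $\lambda$ and $w$ of type $\mu$. Let $z = z^\lambda$ be the vector in which $0,1,-1,2,-2,\ldots$ occur $\lambda_1,\lambda_2,\lambda_3,\ldots$ times respectively, and put $V(\lambda) = \sum_i (z_i - \bar z)^2$, where $\bar z$ is the mean of the $z_i$. For example, vectors with distinct coordinates have type $1^n$, and $V(1^n) = (n^3-n)/12$. We prove two theorems.

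\begin{thm} \label{thm:main}
Let $\lambda,\mu \neq (n)$ be partitions of $n$.
\begin{enumerate}[(a)]
\item The ratio of $\pair(1^n,\mu)$ to $(n-1)!/\sqrt{V(\mu)}$ lies between two positive absolute constants, and
\[
\pair(1^n,\mu) = \left(\sqrt{\frac{6}{\pi}} + o(1)\right) \frac{(n-1)!}{\sqrt{V(\mu)}} \qquad \text{as } n-\mu_1 \to \infty.
\]
\item There is an absolute constant $C_0$ such that if $V(\lambda)V(\mu) \geq C_0 (n\log n)^3$, then
\[
\pair(\lambda,\mu) = (1+o(1))\, n! \sqrt{\frac{n}{2\pi V(\lambda)V(\mu)}} \qquad \text{as } n \to \infty.
\]
\end{enumerate}
Both error terms are uniform in the partitions.
\end{thm}

\begin{thm} \label{thm:exact}
For all sufficiently large $n$, the maximum of $\pair(v,w)$ over all $v,w \in \CC^n$ which both have distinct coordinates is the largest coefficient of
\[
\sum_{\sigma \in S_n} q^{\sigma(1) + 2\sigma(2) + \cdots + n\sigma(n)},
\]
which is $\bigl(12/\sqrt{2\pi} + o(1)\bigr)\, n!/n^{5/2}$. If $v,w$ attain the maximum, then the coordinates of each form an arithmetic progression in some order.
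\end{thm}

Pawlowski \cite{Paw}, settling a conjecture of Huang, McKinnon, and Satriano \cite{HMS}, showed that $\pair(v,w) \leq 2\lfloor n/2\rfloor (n-2)!$ for $n \geq 3$ when $v$ and $w$ are real, $v$ has distinct coordinates, and $w$ is not constant. He left open the case where $v$ has repeated coordinates. His bound is attained by a $w$ with at least $n-2$ equal coordinates, and Theorem~\ref{thm:main}(a) says by how much it can be lowered for every other type of $w$.

The strongest earlier results in this direction concern real vectors. Do, Nguyen, Phan, Tran, and Vu \cite{DNPTV} obtained the bound $O(n!\, n^{-5/2}\log n)$ for $\lambda = \mu = 1^n$; see also \cite{BBDV}. Hunter, Pohoata, and Zhu \cite{HPZ}, using the statistic $\sum_i (i-1)^2\mu_i$, which has the same order as $V(\mu)$, proved (a) up to a factor $n^{o(1)}$. They proved (b) up to a factor $O_\eps(\log^2 n)$ under the stronger hypothesis $V(\lambda)V(\mu) \geq n^{3+\eps}$. For $\lambda=\mu=1^n$ they asked for a bound $O(n!\,n^{-5/2})$, conjectured the constant $12/\sqrt{2\pi}$, and suggested that $v=w=(1,\ldots,n)$ should be extremal \cite[\S 3]{HPZ}. Theorem~\ref{thm:exact} confirms this for large $n$. The threshold $(n \log n)^3$ in (b) is optimal up to the value of $C_0$ (see \S\ref{sec:final}).

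The argument runs as follows. An inequality of Roos for permanents \cite{Roos} reduces Theorem~\ref{thm:main} to estimating the measure of a set $T$ of characters which are close to $1$ on the products $(v_i-v_{i'})(w_j-w_{j'})$. As in the method of Hal\'asz \cite{Hal} and its development by Nguyen and Vu \cite{NV}, we study the numbers on which the characters in $T$ are close to $1$ on average. These form the balls of a seminorm. An elementary argument shows that the balls are large, and this replaces the incidence geometry that costs a logarithm in \cite{HPZ}. If $T$ is nearly as large as it can be, then the balls grow linearly and so lie densely in arithmetic progressions, which yields the sharp constant. For Theorem~\ref{thm:exact} we show that an extremal pair is close to a pair of progressions, and then that moving it towards those progressions strictly increases the count. The last two steps are similar in spirit to Nguyen's treatment \cite{Ng} of the Erd\H{o}s--Moser problem.

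\section{Proof of Theorem~\ref{thm:main}}

Let $\sigma \in S_n$ be uniformly random, and put
\[
S = S(v,w) = \sum_i v_i w_{\sigma(i)}, \qquad Q(v,w) = \max_{x \in \CC} \PP(S = x).
\]
The number $Q(v,w)$ is symmetric in $v$ and $w$. It is unchanged if we permute the coordinates of either vector, multiply it by a nonzero scalar, or translate it by a multiple of $\one = (1,\ldots,1)$. After translating $v$ so that $\sum_i v_i \neq 0$, we can shift $S$ by any constant by translating $w$. Hence $\pair(\lambda,\mu)/n!$ is the maximum of $Q(v,w)$ over vectors of types $\lambda$ and $\mu$.

The letter $c$ denotes positive absolute constants, which may differ from line to line, and the constants implied by $\ll$, $\gg$, $\asymp$ are absolute. We use two results of Hoeffding \cite{Hoe}. First, for a real $n \times n$ matrix $(y_{ij})$,
\begin{equation} \label{eq:variance}
\Var \sum_i y_{i\sigma(i)} = \frac{1}{4n^2(n-1)} \sum_{i,i',j,j'} (y_{ij} - y_{i'j} - y_{ij'} + y_{i'j'})^2.
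\end{equation}
For real $v,w$ this gives $\Var S = \frac{1}{n-1}\sum_i (v_i-\bar v)^2 \sum_j (w_j - \bar w)^2$. Second, $(S - \EE S)/\sqrt{\Var S}$ tends in distribution to a standard normal variable provided that $\max_{i,j}|v_i - \bar v||w_j-\bar w| = o(\sqrt{\Var S})$.

For $|z|=1$ and $0 < \delta \leq 1$, write $|z|_\delta = \min(\delta, |\arg z|)$, where $\arg z \in (-\pi,\pi]$. Note that $|zz'|_\delta \leq |z|_\delta + |z'|_\delta$. For an $n \times n$ matrix $Z$ with entries of modulus $1$, put
\[
\psi_\delta(Z) = \frac{1}{8n^3} \sum_{i,i',j,j'} \bigl| Z_{ij}\overline{Z_{i'j}}\,\overline{Z_{ij'}}Z_{i'j'} \bigr|_\delta^2 .
\]
Roos \cite[Theorem 1.3]{Roos} proved that if $F_h$ is the mean of $|\per(Y)/h!|^2$ over all $h \times h$ submatrices $Y$ of $Z$, then $|\per(Z)/n!|^2 \leq F_{h_1}\cdots F_{h_d}$ whenever $h_1+\cdots+h_d = n$. The case of $2 \times 2$ blocks has been applied to anticoncentration before, for instance in \cite{NTV}. It loses a factor of $2$ in the exponent, which we recover by taking large blocks.

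\begin{lemma} \label{lem:permanent}
For each $0<\eps<1$ there is a $\delta \in (0,1]$ such that, for all large $n$ and all $n \times n$ matrices $Z$ with entries of modulus $1$,
\[
|\per(Z)|/n! \leq \exp\bigl(-(1-\eps)\psi_\delta(Z)\bigr).
\]
\end{lemma}

\begin{proof}
Fix an integer $h > 4/\eps$. For a square matrix $Y$ with entries of modulus $1$, let $m_\delta(Y)$ be the mean of $|Y_{ij}\overline{Y_{i'j}}\,\overline{Y_{ij'}}Y_{i'j'}|_\delta^2$ over $i \neq i'$ and $j \neq j'$. We claim that if $\delta$ is small enough, then every such $h \times h$ matrix satisfies
\begin{equation} \label{eq:block}
1 - |\per(Y)/h!|^2 \geq \tfrac{h-2}{4}\, m_\delta(Y).
\end{equation}
Rescaling rows and columns, we may assume that the first row and column of $Y$ consist of ones. The left side then vanishes only at the all-ones matrix. Near that matrix, write $Y_{ij} = e^{\ii y_{ij}}$ with $y$ small. The left side is $\Var \sum_i y_{i\sigma(i)} + O_h(\|y\|^4)$, where $\sigma$ is uniform in $S_h$. By \eqref{eq:variance}, this variance is a positive definite quadratic form in the $y_{ij}$ with $i,j>1$, and it is at least $\frac{h-1}{4}m_\delta(Y)$. So \eqref{eq:block} holds on an open neighborhood of the all-ones matrix which does not depend on $\delta$. Outside this neighborhood the left side is bounded away from $0$ by compactness, while $m_\delta(Y) \leq \delta^2$. This proves the claim.

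Averaging \eqref{eq:block} over the submatrices of $Z$ gives $F_h \leq 1 - \frac{h-2}{4}m_\delta(Z)$. Since $m_\delta(Z) \geq 8\psi_\delta(Z)/n$ and $F_1=1$, Roos's inequality yields
\[
|\per(Z)|/n! \leq F_h^{\lfloor n/h\rfloor/2} \leq \exp\left(-\frac{(h-2)\lfloor n/h\rfloor}{n}\,\psi_\delta(Z)\right). \qedhere
\]
\end{proof}

Now fix $v,w$ of types $\lambda,\mu \neq (n)$. Let $R$ be the subring of $\CC$ generated by their coordinates. Let $G$ be the compact group of characters of the discrete additive group $R$, with its Haar probability measure, which has no atoms. For $\chi \in G$ write $\psi_\delta(\chi) = \psi_\delta(Z)$, where $Z_{ij} = \chi(v_iw_j)$. Then $\EE \chi(S) = \per(Z)/n!$, and Fourier inversion gives
\begin{equation} \label{eq:inversion}
Q(v,w) \leq \int_G |\EE\chi(S)|\,d\chi.
\end{equation}
In view of Lemma~\ref{lem:permanent}, we want lower bounds for the mean of $\psi_\delta$ on an arbitrary subset of $G$.

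\begin{definition}
A \emph{seminorm} on an abelian group is an even, subadditive function $\nu \geq 0$ with $\nu(0)=0$. Its \emph{balls} are the sets $\ball_\nu(r) = \{x : \nu(x) \leq r\}$. Given $0<\delta\leq 1$ and a set $T \subseteq G$ of measure $\tau > 0$, define a seminorm $N$ on $R$ by
\[
N(x)^2 = \frac{1}{\tau}\int_T |\chi(x)|_\delta^2\, d\chi.
\]
\end{definition}

We write $kP$ for the $k$-fold sumset $P + \cdots + P$, so that $k\ball_\nu(r) \subseteq \ball_\nu(kr)$.

\begin{lemma} \label{lem:ball-upper}
If $0 \leq r \leq \delta/2$, then $|\ball_N(r)| \leq 1 + 16r/(\delta\tau)$.
\end{lemma}

\begin{proof}
We may assume $r>0$. Since $1 - \operatorname{Re} z \leq 2|z|_\delta^2/\delta^2$, each $x \in \ball_N(\delta/2)$ has $|\int_T \chi(x)\,d\chi| \geq \tau/2$. Bessel's inequality for the indicator function of $T$ then gives $|\ball_N(\delta/2)| \leq 4/\tau$. Take $k = \lfloor \delta/(2r) \rfloor \geq \delta/(4r)$. As $R$ is torsion-free, $k(|\ball_N(r)|-1) \leq |k\ball_N(r)| \leq 4/\tau$.
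\end{proof}

The next lemma is a robust form of the smallest-gap argument familiar from sum-product theory. Quadratic growth with no logarithmic loss also underlies Pohoata's proof \cite{Poh} that $S$ takes $\gg n^3$ values when $v,w$ are real and of type $1^n$.

\begin{lemma} \label{lem:ball-lower}
Let $A,B \subseteq R$ have sizes $p,q \geq 2$, and let $r \geq 0$. Suppose that $\EE N(ab)^2 \leq r^2$ for independent uniform $a \in A$ and $b \in B$. Then
\[
|\ball_N(54r)| \geq \tfrac23 pq \qquad\text{and}\qquad r \geq c_0\delta\min(1,\tau pq),
\]
where $c_0 = 1/2100$.
\end{lemma}

\begin{proof}
Let $A_0 = \{a \in A : \EE_b N(ab)^2 \leq 9r^2\}$, and define $B_0$ symmetrically. By Markov's inequality $|A_0| \geq 8p/9 > 1$ and $|B_0| \geq 8q/9 > 1$. Choose distinct $a_1,a_2 \in A_0$ so that $x = a_1-a_2$ has the smallest possible modulus, and $b_1,b_2 \in B_0$ so that $y = b_1-b_2$ has the largest possible modulus. The map $f(a,b) = 2ay + xb$ is injective on $A_0 \times B_0$, because there $a \neq a'$ implies $|2(a-a')y| \geq 2|xy| > |x(b-b')|$. Moreover
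\[
N(f(a,b)) \leq 2N(ab_1) + 2N(ab_2) + N(a_1b) + N(a_2b),
\]
so $N(f)$ has root mean square at most $18r$ on $A \times B$. Thus $N(f) \leq 54r$ for at least $\frac89 pq$ pairs, and at least $\frac23 pq$ of these lie in $A_0 \times B_0$. This proves the first inequality. For the second, either $54r > \delta/2$, or Lemma~\ref{lem:ball-upper} gives $864r/(\delta\tau) \geq \frac23 pq - 1 \geq \frac{5}{12}pq$.
\end{proof}

These lemmas already suffice for the order of magnitude in Theorem~\ref{thm:main}. For the constant, we need to know that a set whose sumsets grow linearly is essentially a progression. Much sharper results of this kind are known \cite{Lev}, but the following version has a short proof.

\begin{lemma} \label{lem:progression}
Let $P \subset \CC$ be finite, with $P=-P$ and $0 \in P \neq \{0\}$. If $|2kP| < \frac29 k^2|P|$ for some integer $k \geq 1$, then there are $g \neq 0$ and an integer $L \geq 1$ such that
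\[
P \subseteq \{jg : j \in \ZZ,\ |j| \leq L\} \subseteq (2k+1)P.
\]
\end{lemma}

\begin{proof}
Order the additive group $\CC = \RR^2$ lexicographically and let $x = \max P$. Let $H$ be the group generated by $P$, and let a bar denote images in $H/\ZZ x$. The positive elements of $P$ have distinct images, so $|\bar P| \geq |P|/3$. Also $2kP \supseteq kP + \{jx : |j| \leq k\}$, so $|2kP| \geq 2k|k\bar P|$. It follows that $|k\bar P| < k|\bar P|/3$.

Suppose $k\bar P \neq \bar H$. Then the Cayley graph of $\bar H$ with respect to $\bar P$ contains a shortest path $0 = y_0, y_1,\ldots,y_k$. The sets $y_{3i} + \bar P$ with $0 \leq 3i < k$ are disjoint subsets of $k\bar P$, and there are at least $k/3$ of them, a contradiction.

Hence $\bar H = k\bar P$ is finite. So $H$ is finitely generated and torsion-free of rank one, say $H = \ZZ g$ with $x = Lg$ and $L \geq 1$. This gives the first inclusion. If $|j| \leq L$, then $jg = j'g + mx$ with $j'g \in kP$ and $m \in \ZZ$. Here $|j'| \leq kL$, so $|m| \leq k+1$, which gives the second.
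\end{proof}

\begin{definition}
For $x \in \CC$, let $\langle x\rangle_p$ be $\min(|x|,p)$ if $x \in \ZZ$ and $p$ otherwise. For nonempty finite sets $A,A' \subset \CC$, define
\[
\Delta(A,A') = \min_{g \in \CC\setminus\{0\}} \EE \bigl\langle (a-a')/g \bigr\rangle_p^2,
\]
where $p = \max(|A|,|A'|)$ and $a \in A$, $a' \in A'$ are independent and uniform. Let $I_p$ consist of the first $p$ terms of $0,1,-1,2,-2,\ldots$, and let $d(p,p')$ be the mean of $(i-i')^2$ over $I_p \times I_{p'}$.
\end{definition}

If $|A| = p \geq p' = |A'|$ and $p \geq 2$, then
\begin{equation} \label{eq:Delta}
p^2 \geq \Delta(A,A') \geq d(p,p') \geq (p^2-1)/12 \geq p^2/16.
\end{equation}
Only the second inequality needs comment. A rearrangement theorem of Hardy, Littlewood, and P\'olya \cite[Theorem 371]{HLP}, applied to indicator functions, says that among pairs of sets of integers of sizes $p$ and $p'$, the number of $(a,a')$ with $|a-a'| \leq m$ is largest for $I_p$ and $I_{p'}$, for every $m$. For general $A, A'$ and $g$, divide by $g$ and translate the parts lying in different cosets of $\ZZ$ to distant places in $\ZZ$. The theorem then shows that $\langle (a-a')/g\rangle_p$ stochastically dominates $|i-i'|$.

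\begin{lemma} \label{lem:sharp}
For all $\eps,\delta \in (0,1]$ there is an $\eta \in (0,1]$, depending only on $\eps$ and $\delta$, with the following property. Let $A,A',B,B' \subseteq R$ be nonempty sets of sizes $p \geq p'$ and $q \geq q'$ respectively, where $p,q \geq 2$ and $\tau pq \leq \eta$. If $a,a',b,b'$ are independent uniform elements of these sets, then
\[
\EE N\bigl((a-a')(b-b')\bigr)^2 \geq (1-\eps)\frac{\pi^2\tau^2}{3}\,\Delta(A,A')\Delta(B,B').
\]
\end{lemma}

\begin{proof}
Put $X = (a-a')(b-b')$ and $u = \tau pq$. By \eqref{eq:Delta} we may assume that $\EE N(X)^2 \leq 4u^2$. Let $K \geq 3$ be large in terms of $\eps$. The numbers $K_1,K_2,K_3 \geq 1$ below depend only on $K$ and $\delta$, and $u \leq \eta$ will be small in terms of all of them.

We first find a progression containing most values of $a-a'$. Define a seminorm on $R$ by $\nu(x)^2 = \EE N(x(b-b'))^2$, and let $P = \ball_\nu(Ku)$. Then
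\begin{equation} \label{eq:markov-1}
\PP(a-a' \notin P) \leq 4/K^2 < 1/2,
\end{equation}
so $|P| > p/2 \geq 1$. Let $Y$ be a finite subset of $\ball_\nu(r)$ with $|Y| \geq 2$, where $r < c_0\delta$. Lemma~\ref{lem:ball-lower}, applied to $Y$ and $B-b'$ for a suitable fixed $b'$, gives $|Y| \leq r/(c_0\delta\tau q)$. Thus for fixed $k$ and small $u$,
\[
|2kP| \leq |\ball_\nu(2kKu)| \leq \frac{2kKp}{c_0\delta} \leq \frac{4kK}{c_0\delta}|P|.
\]
Taking $k > 18K/(c_0\delta)$ in Lemma~\ref{lem:progression}, we obtain a nonzero $g \in R$ with $P \subseteq \ZZ g$ and $\nu(g) \leq K_1u$.

Next let $P' = \ball_N(K_2u)$, where $K_2 = \max(108,KK_1)$. By Markov's inequality,
\begin{equation} \label{eq:markov-2}
\PP(g(b-b') \notin P') \leq 1/K^2 \qquad\text{and}\qquad \PP(X \notin P') \leq 4/K^2.
\end{equation}
Lemma~\ref{lem:ball-lower}, applied with $r = 2u$ to $A-a'$ and $B-b'$ for suitable fixed $a',b'$, gives $|P'| \geq \frac23 pq$. Lemma~\ref{lem:ball-upper} gives $|2kP'| \leq 1 + 32kK_2pq/\delta$ for fixed $k$ and small $u$. So Lemma~\ref{lem:progression} applies again, with $k$ large in terms of $K_2$ and $\delta$, and provides $\gamma \neq 0$ and $L \geq 1$ with
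\[
P' \subseteq \{j\gamma : |j| \leq L\} \subseteq \ball_N(K_3u).
\]

We now bound $N$ from below on this progression. Let $\theta = \arg\chi(\gamma)$, which is uniform on $(-\pi,\pi]$ under Haar measure. Suppose that $L|\theta| > \delta$. The least positive integer $j_0$ with $j_0|\theta| > \delta$ satisfies $j_0 \leq L$ and $j_0|\theta| \leq \pi$, so $|\chi(j_0\gamma)|_\delta = \delta$. Hence $|\chi(j\gamma)|_\delta^2 + |\chi((j-j_0)\gamma)|_\delta^2 \geq \delta^2/2$ for $1 \leq j \leq L$, and summing gives
\[
\sum_{|j| \leq L} |\chi(j\gamma)|_\delta^2 \geq L\delta^2/4.
\]
The mean of the left side over $T$ is at most $3LK_3^2u^2$. Therefore the set $T' = \{\chi \in T : L|\theta| \leq \delta\}$ has measure at least $(1-\kappa)\tau$, where $\kappa = 12K_3^2u^2/\delta^2$. The integral of $\theta^2$ over any set of measure $t$ is at least $\pi^2t^3/3$, so
\begin{equation} \label{eq:linear}
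N(j\gamma)^2 \geq \frac{j^2}{\tau}\int_{T'}\theta^2\,d\chi \geq (1-\kappa)^3\frac{\pi^2\tau^2}{3}j^2 \qquad\text{for } |j| \leq L.
\end{equation}

Finally, put $g' = \gamma/g$. By \eqref{eq:markov-1} and \eqref{eq:markov-2}, outside an event of probability at most $9/K^2$, both $(a-a')/g$ and $(b-b')/g'$ are integers and their product $X/\gamma$ has absolute value at most $L$. Since $\langle (a-a')/g\rangle_p$ and $\langle (b-b')/g'\rangle_q$ are independent and bounded by $p$ and $q$, \eqref{eq:linear} gives
\[
\EE N(X)^2 \geq (1-\kappa)^3\frac{\pi^2\tau^2}{3}\left(\Delta(A,A')\Delta(B,B') - \frac{9p^2q^2}{K^2}\right).
\]
By \eqref{eq:Delta}, this proves the lemma once $K$ is large and then $\eta$ is small.
\end{proof}

To handle repeated coordinates we cut each vector into sets. The argument of \cite{HPZ} keeps the sets of a single size. Our bounds are additive, which lets us keep all of them.

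\begin{definition}
For $1 \leq k \leq \lambda_1$, the $k$th \emph{layer} $A_k$ of $v$ is the set of numbers occurring at least $k$ times among its coordinates. Put $p_k = |A_k|$ and
\[
U(v) = \frac{1}{2n}\sum_{k,k'} p_kp_{k'}\Delta(A_k,A_{k'}).
\]
\end{definition}

\begin{example}
The vector $z^{(3,2,1)} = (0,0,0,1,1,-1)$ has layers $I_3$, $I_2$, $I_1$. In general the layers of $z^\lambda$ are the sets $I_{p_k}$, so $V(\lambda) = \frac{1}{2n}\sum_{k,k'} p_kp_{k'}d(p_k,p_{k'})$.
\end{example}

Any two layers of size $1$ coincide, so such pairs contribute nothing to $U(v)$ or $V(\lambda)$. Since $\sum_k p_k = n$, \eqref{eq:Delta} gives
\begin{equation} \label{eq:cubes}
\frac{1}{32}\sum_{p_k \geq 2} p_k^3 \leq V(\lambda) \leq U(v) \leq \sum_{p_k \geq 2} p_k^3.
\end{equation}
Let $q_1,q_2,\ldots$ be the sizes of the layers of $w$, and put
\[
D = \sqrt{V(\lambda)V(\mu)/n}, \qquad D_* = \sqrt{U(v)U(w)/n}, \qquad \rho = \frac{D}{p_1q_1}.
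\]
By \eqref{eq:cubes} we have $D \leq D_* \leq 32D$ and $(p_1q_1)^3 \ll nD^2$. The latter says that
\begin{equation} \label{eq:rho}
\rho^3 \gg D/n.
\end{equation}

\begin{lemma} \label{lem:rearrangement}
Let $0<\eps \leq 1/2$ and $0<\delta \leq 1$, and let $\eta$ be as in Lemma~\ref{lem:sharp}. Suppose that $F : G \to [0,1]$ is measurable and $F \leq \exp(-(1-\eps)\psi_\delta)$. Then the decreasing rearrangement $F^*$ of $F$ on $(0,1)$ satisfies
\[
F^*(\tau) \leq \exp\bigl(-c\delta^2\min(D\tau,\rho)^2\bigr) \qquad\text{and}\qquad \int_0^{\eta\rho/D} F^* \leq \frac{1}{(1-\eps)\sqrt{2\pi}\,D_*}.
\]
\end{lemma}

\begin{proof}
Let $f$ be the increasing rearrangement of $(1-\eps)\psi_\delta$, so that $F^* \leq e^{-f}$. Given $\tau$, let $T$ be a set of measure $\tau$ on which $\psi_\delta$ takes its smallest values. Then
\begin{equation} \label{eq:mean}
f(\tau) \geq \frac1\tau\int_0^\tau f = \frac{1-\eps}{8n^3}\sum_{i,i',j,j'} N\bigl((v_i-v_{i'})(w_j-w_{j'})\bigr)^2.
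\end{equation}
For fixed $i',j'$, split the sums over $i$ and $j$ into layers and apply Lemma~\ref{lem:ball-lower}. The right side of \eqref{eq:mean} is then at least
\[
\frac{c\delta^2}{n}\sum_{p_k,q_l \geq 2} p_kq_l\min(1,\tau p_kq_l)^2 \geq \frac{c\delta^2}{n}\min\Bigl(\tau,\frac{1}{p_1q_1}\Bigr)^2\sum_{p_k,q_l \geq 2} p_k^3q_l^3.
\]
With \eqref{eq:cubes}, this proves the first inequality.

Now let $\tau \leq \tau_0 := \eta\rho/D = \eta/(p_1q_1)$. Split all four sums in \eqref{eq:mean} into layers and apply Lemma~\ref{lem:sharp}. We get
\[
\int_0^\tau f \geq (1-\eps)^2\frac{\pi^2D_*^2\tau^3}{6} = \int_0^\tau f_0, \qquad\text{where } f_0(t) = \tfrac12(1-\eps)^2\pi^2D_*^2t^2.
\]
By convexity, $e^{-f_0} - e^{-f} \geq e^{-f}(f-f_0)$. The right side has nonnegative integral over $(0,\tau_0)$, because the decreasing function $e^{-f}$ is a positive superposition of indicator functions of intervals $(0,\tau)$. Hence $\int_0^{\tau_0} e^{-f} \leq \int_0^\infty e^{-f_0}$, which is the second inequality.
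\end{proof}

\begin{thm} \label{thm:upper}
There is an absolute constant $C_0$ with the following property. Consider a sequence of pairs $v,w$ with $n \to \infty$, such that either $V(\lambda)V(\mu) \geq C_0(n\log n)^3$, or $\lambda = 1^n$ and $n-\mu_1 \to \infty$. Then $\rho \to \infty$ and
\[
Q(v,w) \leq \frac{1+o(1)}{\sqrt{2\pi}\,D_*}.
\]
\end{thm}

\begin{proof}
Suppose first that $V(\lambda)V(\mu) \geq C_0(n\log n)^3$. Then $\rho^2 \gg C_0^{1/3}\log n$ by \eqref{eq:rho}. Let $F(\chi) = |\EE\chi(S)|$. By Lemma~\ref{lem:permanent}, for each $\eps$ there is a $\delta$ such that Lemma~\ref{lem:rearrangement} applies to $F$ for large $n$. Taking $\eps = 1/2$ gives
\begin{equation} \label{eq:tail}
F^*(\tau) \leq \exp\bigl(-c\min(D\tau,\rho)^2\bigr).
\end{equation}
For an arbitrary fixed $\eps$, it follows that the interval $(\eta\rho/D,\rho/D)$ contributes at most $D^{-1}\int_{\eta\rho}^\infty e^{-cs^2}ds = o(1/D)$ to $\int F^*$. The second part of Lemma~\ref{lem:rearrangement} therefore gives
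\begin{equation} \label{eq:bulk}
\int_0^{\rho/D} F^* \leq \frac{1+o(1)}{\sqrt{2\pi}\,D_*}.
\end{equation}
If $C_0$ is large, then \eqref{eq:tail} bounds the rest of the integral by $e^{-c\rho^2} \leq n^{-3}$. This is $o(1/D)$ because $D \leq n^{5/2}$, so \eqref{eq:inversion} finishes this case.

Now suppose that $\lambda = 1^n$ and $m := n-\mu_1 \to \infty$. Since $m = \sum_l (q_l-1)$, \eqref{eq:cubes} gives $V(\mu) \gg m$, and so $\rho \to \infty$ by \eqref{eq:rho}. By the first case we may assume $m < n^{1/4}$. Translate and permute $w$ so that $w_j \neq 0$ exactly when $j \leq m$. Let $\xi_1,\xi_2,\ldots$ be independent uniformly random coordinates of $v$. Then $S$ is distributed as $\sum_{j \leq m} w_j\xi_j$ conditioned on $\xi_1,\ldots,\xi_m$ being distinct, an event of probability $1-o(1)$. Hence
\[
Q(v,w) \leq (1+o(1))\int_G F, \qquad\text{where now } F = \prod_{j \leq m} \varphi_j, \quad \varphi_j(\chi) = |\EE\chi(w_j\xi_1)|.
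\]
Let $x_j$ be the root mean square of $|\chi(w_j(\xi_1-\xi_2))|_\delta$, which is $0$ for $j > m$. We have
\[
-2\log\varphi_j \geq 1-\varphi_j^2 = \EE\bigl(1-\operatorname{Re}\chi(w_j(\xi_1-\xi_2))\bigr) \geq \tfrac12(1-\delta^2)x_j^2.
\]
On the other hand, the triangle and Cauchy--Schwarz inequalities give
\[
\psi_\delta(\chi) \leq \frac{1}{8n}\sum_{j,j'}(x_j+x_{j'})^2 \leq \frac14\Bigl(1+\frac mn\Bigr)\sum_j x_j^2.
\]
So $F \leq \exp\bigl(-\frac{1-\delta^2}{1+m/n}\psi_\delta\bigr)$, and \eqref{eq:tail} and \eqref{eq:bulk} hold for this $F$ as well. By Parseval's identity $\int_G\varphi_j^2 = 1/n$ for $j \leq m$. For $m \geq 4$ we have $F^{1/2} \leq F^{2/m} \leq \frac1m\sum_{j \leq m}\varphi_j^2$, so $\int_G F^{1/2} \leq 1/n$. Using \eqref{eq:tail} and then \eqref{eq:rho},
\[
\int_{\rho/D}^1 F^* \leq \frac{e^{-c\rho^2}}{n} \ll \frac{\rho^3e^{-c\rho^2}}{D} = o(1/D). \qedhere
\]
\end{proof}

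\begin{proof}[Proof of Theorem~\ref{thm:main}]
Both asymptotic formulas say that $\max Q(v,w) = (1+o(1))/(\sqrt{2\pi}D)$ along any sequence of types allowed in Theorem~\ref{thm:upper}. That theorem gives the upper bound, as $D_* \geq D$.

For the lower bound take $v = z^\lambda$ and $w = z^\mu$. Then $S$ is an integer, its variance is $\frac{n}{n-1}D^2 \to \infty$, and $|v_i-\bar v||w_j-\bar w| \leq p_1q_1 = o(D)$. So $S$ is asymptotically normal. Apply the pigeonhole principle to the integers within $sD$ of $\EE S$, and let $s$ tend slowly to $0$. This gives $Q(v,w) \geq (1-o(1))/(\sqrt{2\pi}D)$.

It remains to prove the first assertion of (a) when $m = n-\mu_1$ is bounded, in which case $V(\mu) \asymp 1$. Assume again that $w_j \neq 0$ exactly when $j \leq m$. Conditioning on $\sigma^{-1}(2),\ldots,\sigma^{-1}(m)$ gives $Q(v,w) \leq 1/(n-m+1) \ll 1/n$. Chebyshev's inequality and the pigeonhole principle give $Q(z^{1^n},z^\mu) \gg 1/n$.
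\end{proof}

\section{Proof of Theorem~\ref{thm:exact}}

From now on $\lambda=\mu=1^n$, so $D = (1+o(1))n^{5/2}/12$. Let $\iota = (1,2,\ldots,n)$. All vectors depend on $n$, which tends to infinity along some sequence, and inequalities are asserted for large $n$. Because the sequences are arbitrary, the estimates hold uniformly over any family of vectors satisfying the hypotheses uniformly.

\begin{definition}
A vector $a \in \RR^n$ is \emph{nearly standard} if some rearrangement of it is within Euclidean distance $o(n^{3/2})$ of $\iota + \RR\one$. For $a,b \in \RR^n$ and $y \in \RR$, write $S = S(a,b)$ and put
\[
\phi(\theta) = \EE e^{\ii\theta(S-\EE S)}, \qquad J(a,b;y) = \frac{1}{2\pi}\int_{|\theta| \leq n^{-2}} \phi(\theta)e^{-\ii\theta y}\,d\theta.
\]
\end{definition}

By the rearrangement inequality, one may always use the increasing rearrangement in this definition. The number $J(a,b;y)$ is real, symmetric in $a$ and $b$, and unchanged by permuting or translating either vector. We begin with a local limit theorem.

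\begin{lemma} \label{lem:local}
Let $a,b$ be nearly standard.
\begin{enumerate}[(a)]
\item We have $\phi(s/D) \to e^{-s^2/2}$ for each fixed $s$, and $|\phi(\theta)| \leq e^{-cD^2\theta^2}$ for $|\theta| \leq n^{-2}$.
\item Suppose also that $a,b \in \ZZ^n$, and that each has all but $o(n)$ of $1,\ldots,n$ among its coordinates. Then, uniformly for $x \in \ZZ$ and $y = x-\EE S$,
\[
\PP(S=x) = J(a,b;y) + O(e^{-cn}) = \frac{e^{-y^2/(2D^2)} + o(1)}{\sqrt{2\pi}\,D}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $\delta$ as in Lemma~\ref{lem:permanent} for $\eps = 1/2$. That lemma gives
\begin{equation} \label{eq:phi}
|\phi(\theta)| \leq \exp\Bigl(-\frac{n}{16}\,\EE\bigl|e^{\ii\theta(a_i-a_{i'})(b_j-b_{j'})}\bigr|_\delta^2\Bigr),
\end{equation}
where $i,i',j,j'$ are independent uniform indices.

(a) We may take $a,b$ increasing. By bilinearity and \eqref{eq:variance}, $S(a,b)-S(\iota,\iota)$ has variance $o(D^2)$. So the limit follows from Hoeffding's theorem for $S(\iota,\iota)$. After translation, $a_i = i+o(n)$ and $b_i = i+o(n)$ for all but $o(n)$ indices. Hence $n^2/10 \leq |(a_i-a_{i'})(b_j-b_{j'})| \leq 2n^2$ with probability at least $c$, and \eqref{eq:phi} gives the stated bound.

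(b) By Fourier inversion, part (a), and dominated convergence, it suffices to show that $|\phi(\theta)| \leq e^{-cn}$ for $n^{-2} \leq |\theta| \leq \pi$. Replacing $a$ and $b$ by $\iota$ changes the expectation in \eqref{eq:phi} by $o(1)$. So we need only show that
\[
r^2 := \EE\bigl|e^{\ii\theta(i-i')(j-j')}\bigr|_\delta^2 \geq c.
\]
Any seminorm $\nu$ on $\ZZ$ satisfies $\nu(m)^2 \leq 8\,\EE\nu(i-i')^2$ for $1 \leq m \leq n/2$, as one sees by squaring $\nu(m) \leq \nu(i+m-i')+\nu(i-i')$ and summing over $i \leq n-m$ and all $i'$. Using this twice gives $|e^{\ii\theta mm'}|_\delta \leq 8r$ for $1 \leq m,m' \leq n/2$. The products $mm'$ include $1,2,4,\ldots,2^t$ for some $2^t > n^2/16$, and one of these has $1/16 \leq mm'|\theta| \leq \pi$. Thus $8r \geq \min(\delta,1/16)$.
\end{proof}

\begin{lemma} \label{lem:stability}
Suppose that $v,w \in \CC^n$ have distinct coordinates and $Q(v,w) \geq (1-o(1))/(\sqrt{2\pi}D)$. Then, after scaling, translating, and permuting, $v$ and $w$ are nearly standard integer vectors with $v_i = w_i = i$ for all but $o(n)$ indices $i$.
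\end{lemma}

\begin{proof}
Since $U(v),U(w) \geq V(1^n)$, Theorem~\ref{thm:upper} forces $U(v) = (1+o(1))V(1^n)$. After scaling $v$, this means that
\[
\sum_{i<j}\langle v_j-v_i\rangle_n^2 = \sum_{i<j}(j-i)^2 + o(n^4).
\]
Order the coordinates so that those in each coset of $\ZZ$ appear consecutively and with increasing real part. Then $\langle v_j-v_i\rangle_n \geq j-i$ for all $i<j$, so $\langle v_j-v_i\rangle_n = j-i+o(n)$ for all but $o(n^2)$ pairs. For any fixed small $\eps>0$, there is such a pair with both $i$ and $n-j$ in $[\eps n,2\eps n]$. For this pair $\langle v_j-v_i\rangle_n < n$, so $v_i,\ldots,v_j$ all lie in one translate of $\{1,\ldots,n\}$. The same applies to $w$. We may therefore assume that $v_i = w_i = i$ for all $i$ outside a set $E$ of size $o(n)$.

Choose $x$ with $\PP(S=x) = Q(v,w)$, and let $\mathcal F$ record the values $\sigma(i)$ and $\sigma^{-1}(i)$ for $i \in E$. Given $\mathcal F$, we have $S = Y+S'$, where $Y$ is determined by $\mathcal F$ and $S'$ is the random sum associated with two subsets of $\{1,\ldots,n\}$ of a common size $n-o(n)$. Lemma~\ref{lem:local}(b) applies to $S'$. It shows that $\PP(S=x \mid \mathcal F)$, which vanishes unless $x-Y \in \ZZ$, is at most
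\[
\frac{1}{\sqrt{2\pi}\,D}\left(\exp\Bigl(-\frac{|x-\EE[S \mid \mathcal F]|^2}{2D^2}\Bigr)+o(1)\right).
\]
By our hypothesis on $Q(v,w)$, we must have $S-x \in \ZZ$ and $\EE[S \mid \mathcal F] = x+o(D)$ with probability $1-o(1)$.

Let $S^0 = \sum_i i\sigma(i)$. Both $\Var S^0$ and $\Var(S^0 \mid \mathcal F) = \Var(S' \mid \mathcal F)$ are $(1+o(1))D^2$, so $\EE[S^0 \mid \mathcal F]$ has variance $o(D^2)$. Also $S-S^0$ is determined by $\mathcal F$, so it equals $\EE[S \mid \mathcal F]-\EE[S^0 \mid \mathcal F]$. Consequently, with probability $1-o(1)$, the difference $S-S^0$ lies in a fixed coset of $\ZZ$ and in a fixed disc of radius $o(D)$.

Put $u = v-\iota$, and choose distinct indices $i^* \notin E$, one for each $i \in E$. Call $i \in E$ \emph{free} if $\sigma(i),\sigma(i^*) \notin E$. Each $i$ is free with probability $1-o(1)$. Let $y_i = u_i(\sigma(i^*)-\sigma(i))$ if $i$ is free, and $y_i = 0$ otherwise. Given $E' \subseteq E$, interchange $\sigma(i)$ and $\sigma(i^*)$ for every free $i \in E'$. This defines an involution of $S_n$, which changes $S-S^0$ by $\sum_{i \in E'}y_i$. By the previous paragraph,
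\begin{equation} \label{eq:switch}
\sum_{i \in E'} y_i \text{ is an integer of size $o(D)$ with probability $1-o(1)$,}
\end{equation}
uniformly in $E'$.

If $u_i \notin \ZZ$, then no two consecutive multiples of $u_i$ are integers, so $y_i \notin \ZZ$ with probability at least $1/2-o(1)$. This contradicts \eqref{eq:switch} for $E' = \{i\}$. Hence $v \in \ZZ^n$.

Applying \eqref{eq:switch} to a uniformly random $E'$ and to its complement, we find that $\sum_i \pm y_i = o(D)$ with probability $1-o(1)$, where the signs are independent and uniform. Now $\sum_i y_i^2$ is at most $n^2\|u\|^2$ and has mean $(\frac16+o(1))n^2\|u\|^2$, so it is at least $n^2\|u\|^2/12$ with probability at least $c$. Given $\sigma$, the Paley--Zygmund inequality shows that $(\sum_i \pm y_i)^2 \geq \frac12\sum_i y_i^2$ with probability at least $1/12$. It follows that $n\|u\| = o(D)$, so $v$ is nearly standard. The same argument with $\sigma^{-1}$ in place of $\sigma$ handles $w$.
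\end{proof}

The error $o(1/D)$ in Lemma~\ref{lem:local} is too large to distinguish between nearly standard vectors. We compare them by differentiating $J$ along a line segment, where all terms of the derivative turn out to have the same sign.

\begin{lemma} \label{lem:monotone}
Let $a,b$ be nearly standard and let $y = o(D)$. If the coordinates of $a$ are distinct integers which do not form an interval, then
\[
J(a,b;y) \leq J(\iota,b;y) - cn^{-9/2}.
\]
\end{lemma}

\begin{proof}
Take $a$ increasing, so that $u = a-\iota$ is a weakly increasing, nonconstant integer vector. Translate $b$ to have sum zero. For $0 \leq t \leq 1$, let $a^t$ be the translate of $\iota+tu$ with sum zero. This vector is nearly standard, and $S_t = S(a^t,b)$ has mean zero. For $i > l$ put
\[
\alpha_{il} = a^t_i-a^t_l \geq i-l, \qquad \beta_{il} = b_{\sigma(i)}-b_{\sigma(l)}, \qquad \tilde S_{il} = S_t-\tfrac12\alpha_{il}\beta_{il}.
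\]
Then $\partial_tS_t = \frac1n\sum_{i>l}(u_i-u_l)\beta_{il}$. Interchanging $\sigma(i)$ and $\sigma(l)$ fixes $\tilde S_{il}$ and negates $\beta_{il}$, so
\[
\EE\bigl[\beta_{il}e^{\ii\theta S_t}\bigr] = \ii\,\EE\bigl[\beta_{il}\sin(\theta\alpha_{il}\beta_{il}/2)\,e^{\ii\theta\tilde S_{il}}\bigr].
\]
Writing $\sinc x = (\sin x)/x$, we obtain
\begin{equation} \label{eq:derivative}
\partial_tJ(a^t,b;y) = -\frac{1}{4\pi n}\sum_{i>l}(u_i-u_l)\,\alpha_{il}H_{il},
\end{equation}
where $H_{il}$ is the real number
\[
H_{il} = \int_{|\theta| \leq n^{-2}}\theta^2\,\EE\bigl[\beta_{il}^2\sinc(\theta\alpha_{il}\beta_{il}/2)\,e^{\ii\theta(\tilde S_{il}-y)}\bigr]\,d\theta.
\]

We claim that $H_{il} = (1+o(1))\sqrt{2\pi}\,n^2/(6D^3)$, uniformly in $i$, $l$, and $t$. Substitute $\theta = s/D$ and condition on $\sigma(i)=j$ and $\sigma(l)=j'$. Up to an additive constant, $\tilde S_{il}$ is then the random sum associated with $a^t$ and $b$ after two coordinates are deleted from each. These shorter vectors are nearly standard, so by Lemma~\ref{lem:local}(a) the conditional expectation of $e^{\ii s(\tilde S_{il}-y)/D}$ has modulus at most $e^{-cs^2}$.

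Next, $\EE\beta_{il}^2 = 2\|b\|^2/(n-1) = (1+o(1))n^2/6$. Since $b$ is nearly standard with sum zero, $\sum_{|b_j|>n}b_j^2 = o(n^3)$. So the pairs $(j,j')$ with $\max(|b_j|,|b_{j'}|) > n$ contribute only $o(n^2)$ to $\EE\beta_{il}^2$. Consider any other pair. All coordinates of $a^t$ are $o(n^{3/2})$, so $\alpha_{il}\beta_{il} = o(D)$, and the conditional mean of $\tilde S_{il}$ is
\[
\Bigl(\frac12+\frac{1}{n-2}\Bigr)(a^t_i+a^t_l)(b_j+b_{j'}) = o(D).
\]
Thus for fixed $s$, uniformly over these pairs, the $\sinc$ factor tends to $1$ and the conditional expectation tends to $e^{-s^2/2}$. As $|\sinc| \leq 1$ and $\int s^2e^{-s^2/2}ds = \sqrt{2\pi}$, the claim follows by dominated convergence.

Every term of the sum in \eqref{eq:derivative} is therefore nonnegative. Choose $r$ with $u_{r+1} \geq u_r+1$. Then
\[
\sum_{i>l}(u_i-u_l)\alpha_{il} \geq \sum_{l \leq r < i}(i-l) = \frac{nr(n-r)}{2} \geq \frac{n(n-1)}{2}.
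\]
So $\partial_tJ(a^t,b;y) \leq -cn^3/D^3 \leq -cn^{-9/2}$, and integrating over $t$ proves the lemma.
\end{proof}

Since $n!\,Q(\iota,\iota)$ is the coefficient in Theorem~\ref{thm:exact}, that theorem follows from the next statement.

\begin{thm*}[Theorem~\ref{thm:exact}]
We have $Q(\iota,\iota) = (12/\sqrt{2\pi}+o(1))n^{-5/2}$. If $n$ is sufficiently large and $v,w \in \CC^n$ have distinct coordinates, then $Q(v,w) \leq Q(\iota,\iota)$, with equality exactly when the coordinates of each vector form an arithmetic progression in some order.
\end{thm*}

\begin{proof}
The first assertion follows from Lemma~\ref{lem:local}(b), and progressions give equality by the invariance of $Q$. Suppose that for infinitely many $n$ there are $v,w$ with distinct coordinates, not both progressions, such that $Q(v,w) \geq Q(\iota,\iota)$. Normalize them as in Lemma~\ref{lem:stability}. By Lemma~\ref{lem:local}(b), the most likely value of $S(v,w)$ is $\EE S(v,w)+y$ with $y = o(D)$, and $Q(v,w) = J(v,w;y)+O(e^{-cn})$. Replace first $v$ and then $w$ by $\iota$. By Lemma~\ref{lem:monotone},
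\[
J(v,w;y) \leq J(\iota,\iota;y)-cn^{-9/2}.
\]
Choose $y'$ with $|y'-y| \leq 1$ and $\EE S(\iota,\iota)+y' \in \ZZ$. Lemma~\ref{lem:local}(a) gives
\[
|J(\iota,\iota;y)-J(\iota,\iota;y')| \leq \int_\RR|\theta|e^{-cD^2\theta^2}d\theta \ll n^{-5},
\]
and Lemma~\ref{lem:local}(b) gives $J(\iota,\iota;y') \leq Q(\iota,\iota)+O(e^{-cn})$. Altogether,
\[
Q(v,w) \leq Q(\iota,\iota)-cn^{-9/2}+O(n^{-5}) < Q(\iota,\iota)
\]
for large $n$, a contradiction.
\end{proof}

\subsection{Final remarks} \label{sec:final}

Theorem~\ref{thm:main}(b) fails if $C_0$ is too small. Take $\lambda=\mu=(n-m,1^m)$ with $m = \lfloor\sqrt{(n\log n)/2}\rfloor$, so that $V(\lambda)V(\mu) \asymp (n\log n)^3$. If $v$ and $w$ each have $n-m$ zero coordinates, then $S=0$ with probability at least $\binom{n-m}{m}/\binom{n}{m} = n^{-1/2+o(1)}$, whereas $1/D = n^{-1+o(1)}$.

Theorem~\ref{thm:exact} needs some restriction on $n$. For $n=3$ the largest coefficient is $2$, but $\pair(v,v)=3$ when $v$ lists the cube roots of unity. We have not computed a value of $n$ beyond which the theorem holds. Our proof of the exact result also uses the distinctness of the coordinates, and leaves the following open.

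\begin{question*}
For which $\lambda$ and $\mu$ is $\pair(\lambda,\mu)$ exactly $n!\,Q(z^\lambda,z^\mu)$?
\end{question*}

\end{document}
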